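\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\Dv}{{\rm div}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\F}{{\mathtt F}}
\newcommand{\HL}{{\mathcal L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\nn}{\textnormal{n}}
\DeclareMathOperator{\re}{Re}

\title[A Short Proof of the Stability of Elastic Vortex Sheets]
{A Short Proof of the Linear Stability of Compressible Vortex Sheets in Two-Dimensional Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


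\begin{document}

\begin{abstract}
Chen, Hu and Wang determined which rectilinear vortex sheets in two-dimensional isentropic elastic flow are linearly stable. Their energy estimates lose one, two or three tangential derivatives, according to the background state. An elementary proof of the whole theorem is given here, including the borderline states and the instability. On each side of the sheet, one explicit combination of the density and the normal velocity solves a scalar differential equation at every frequency. This reduces the problem, with its source terms, to two linear equations for the front and the boundary density. Their determinant is bounded from below by means of a product of linear factors, and the loss of derivatives is obtained by counting repeated factors. The estimates require no localization in frequency and no classification of the roots of the Lopatinskii determinant.
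\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two inviscid streams slide past one another, the tangential velocity jumps across the surface that separates them. This surface is a vortex sheet, and its stability depends on the size of the jump relative to the wave speeds of the medium. We consider vortex sheets for the equations of two-dimensional compressible elastodynamics,
\begin{equation}\label{elastic}
\begin{cases}
\rho_t+\Dv(\rho\bu)=0,\\
(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla p=\Dv(\rho\F\F^\top),\\
\F_t+\bu\cdot\nabla\F=\nabla\bu\,\F.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu=(v,u)$ and the $2\times2$ deformation gradient $\F=(F_{ij})$. The pressure law $p(\rho)$ is smooth, with $p'>0$.

For the Euler equations, the normal mode analysis goes back at least to Miles \cite{Miles} and Fejer-Miles \cite{FM}; in two dimensions the critical Mach number is $\sqrt2$. Coulombel-Secchi proved energy estimates above this value \cite{CS04} and at this value \cite{CS04b}, and then nonlinear stability above it \cite{CS08}. Morando-Secchi-Trebeschi \cite{MST} later used the wave equation for the pressure to derive and solve a scalar equation for the front. Secchi \cite{Secchi} refined their result by means of an anisotropic weight in frequency.

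A restoring force along the sheet can also stabilize slow flows. Wang-Yu \cite{WY} showed this for magnetic fields in two dimensions. For \eqref{elastic}, Chen-Hu-Wang \cite{CHW} found the exact range of linear stability of rectilinear sheets and proved an energy estimate at each stable state. Their method, an upper triangularization of the system in frequency space, was subsequently developed for variable coefficients \cite{CHW2}, the nonlinear problem \cite{CHWWY} and three dimensions \cite{CHWY,CHWY2}. Ill-posedness inside the unstable range was studied by Xie-Guo-Zhao \cite{XGZ}.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{CHW}. The original proof removes the interior source by solving an auxiliary boundary value problem, and eliminates the front and the characteristic unknowns. This leaves a $4\times4$ differential system with poles. Its eigenvalues and eigenvectors are extended to the boundary of the frequency space, the eigenvectors are shown not to vanish, and the system is triangularized near each frequency. The roots of the Lopatinskii determinant and their orders are then found case by case, which requires following the branches of two square roots. Finally the local estimates are joined by a partition of unity.

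We replace these steps by two observations. First, the outgoing mode on each side has a formula without denominators, and it satisfies a scalar equation even in the presence of a source (Lemma \ref{outgoing}). One integration then gives a $2\times2$ algebraic system on the boundary. Second, the estimates need only a lower bound for the determinant of this system, so we may enlarge its set of roots. After multiplication by a conjugate factor, the determinant dominates an explicit polynomial (Proposition \ref{lower}). The extraneous roots of this polynomial cost nothing, except at one state, where a one-line inequality removes the extra root. We therefore never have to decide which roots are genuine. The Laplace variable stays in the open right half-plane, where the square roots are unambiguous.

Several ingredients come from earlier work. The idea of isolating only the outgoing modes is that of \cite{CHW}. Integrating against a decaying exponential and solving for the front is done in \cite{MST} for the pressure equation of Euler flow. Squaring the dispersion relation is classical, and the resulting quartic is used in \cite{CHW} to list the candidate roots. For general symmetric systems with constant coefficients, the passage from a Lopatinskii bound to an energy estimate is treated by Gu\`es-M\'etivier-Williams-Zumbrun \cite{GMWZ} in the uniform case and by Eller \cite{Eller} with loss of derivatives. Our contribution is the direct form of the reduction for the full elastic system, together with the global lower bound for the determinant. No result from these papers is used in the proof.

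Section \ref{sec_form} states the problem and the theorem. Section \ref{sec_modes} derives the boundary system, and Section \ref{sec_det} studies its determinant. The theorem is proved in Section \ref{sec_energy} and specialized to Euler flows in Section \ref{sec_euler}.

\section{Formulation of the Problem and Main Result}\label{sec_form}

We recall the linear problem of \cite{CHW} and write it in unknowns for which the two sides of the sheet look alike.

\subsection{Governing equations}

The columns $\F_j$ of $\F$ are subject to the constraint $\Dv(\rho\F_j)=0$, so the elastic force in \eqref{elastic} equals $\rho\sum_j(\F_j\cdot\nabla)\F_j$. A vortex sheet consists of smooth solutions on the two sides of a front $x_2=\psi(t,x_1)$, on which
\[
\rho^+=\rho^-,\qquad \bu^\pm\cdot\nu=\p_t\psi,\qquad \F_j^\pm\cdot\nu=0,
\qquad\text{where }\nu=(-\p_1\psi,1).
\]
The background is the rectilinear sheet
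\begin{equation}\label{background}
\psi=0,\qquad \rho^\pm=\mathring\rho,\qquad \bu^\pm=(\pm V,0),\qquad
\F^\pm=\pm\begin{pmatrix}F^r_{11}&F^r_{12}\\0&0\end{pmatrix},
\end{equation}
with $\mathring\rho>0$ and $V>0$ ($V$ is called $v^r$ in \cite{CHW}). We set
\[
\ba=(F^r_{11},F^r_{12}),\qquad a=|\ba|,\qquad c=\sqrt{p'(\mathring\rho)},\qquad b=\sqrt{a^2+c^2}.
\]

\subsection{Linearized problem}

Flatten the front, reflect the lower side onto $x_2>0$, and linearize at \eqref{background}. Let $\varphi$ be the perturbation of the front and mark the other perturbations by dots. Write $\dot\bR_i=(\dot F_{i1},\dot F_{i2})$ and $d_\pm=\p_t\pm V\p_1$. The equations on the side $\pm$ are
\begin{gather*}
d_\pm\dot\rho+\mathring\rho\,(\p_1\dot v\pm\p_2\dot u)=0,\\
d_\pm\dot v+\frac{c^2}{\mathring\rho}\p_1\dot\rho\mp\ba\cdot\p_1\dot\bR_1=0,\qquad
d_\pm\dot u\pm\frac{c^2}{\mathring\rho}\p_2\dot\rho\mp\ba\cdot\p_1\dot\bR_2=0,\\
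d_\pm\dot\bR_1\mp\ba\,\p_1\dot v=0,\qquad d_\pm\dot\bR_2\mp\ba\,\p_1\dot u=0.
\end{gather*}
At $x_2=0$ one has $\dot\rho^+=\dot\rho^-$, $\dot u^\pm=d_\pm\varphi$ and $\dot\bR_2^\pm=\pm\ba\,\p_1\varphi$. Put $W=(W_+,W_-)$, where
\[
W_\pm=(q_\pm,w_\pm,z_\pm,\bG_\pm,\bH_\pm)
=\bigl(c\dot\rho^\pm/\mathring\rho,\ \dot v^\pm,\ \pm\dot u^\pm,\ \pm\dot\bR_1^\pm,\ \dot\bR_2^\pm\bigr).
\]
The normal part of $W$ is $W^{\nn}=(q_+,z_+,\bH_+,q_-,z_-,\bH_-)$. The problem becomes $\HL W=0$ in $\R^3_+=\{(t,x_1,x_2):x_2>0\}$ and $\B(W^{\nn},\varphi)=0$, with
\[
(\HL W)_\pm=\begin{pmatrix}
d_\pm q_\pm+c\,\p_1w_\pm+c\,\p_2z_\pm\\
d_\pm w_\pm+c\,\p_1q_\pm-\ba\cdot\p_1\bG_\pm\\
d_\pm z_\pm+c\,\p_2q_\pm-\ba\cdot\p_1\bH_\pm\\
d_\pm\bG_\pm-\ba\,\p_1w_\pm\\
d_\pm\bH_\pm-\ba\,\p_1z_\pm
\end{pmatrix},\quad
\B(W^{\nn},\varphi)=\left.\begin{pmatrix}
q_+-q_-\\ z_+-d_+\varphi\\ z_-+d_-\varphi\\ \bH_+-\ba\,\p_1\varphi\\ \bH_-+\ba\,\p_1\varphi
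\end{pmatrix}\right|_{x_2=0}.
\]
Each of $W$, $W^{\nn}$, $\HL W$ and $\B(W^{\nn},\varphi)$ differs from the vector of the same name in \cite{CHW} by a constant invertible matrix. This affects only the constant in the estimates.

For $\gamma\ge1$, let $H^s_\gamma=e^{\gamma t}H^s$, on $\R^2$ or on $\R^3_+$. Denote by $\widehat h(\delta,\eta)$ the unitary Fourier transform of $e^{-\gamma t}h$ in $(t,x_1)$, and put
\[
\tau=\gamma+i\delta,\qquad \Lambda=(|\tau|^2+\eta^2)^{1/2}\ge\gamma .
\]
We use the norms
\[
\|h\|_{H^s_\gamma}^2=\int_{\R^2}\Lambda^{2s}|\widehat h|^2\,d\delta\,d\eta,\qquad
\|h\|_{L^2(H^s_\gamma)}^2=\int_0^\infty\|h(\cdot,x_2)\|^2_{H^s_\gamma}\,dx_2
\]
for functions on $\R^2$ and on $\R^3_+$, respectively.

\subsection{Main result and methodology}

The following is \cite[Theorem 2.1]{CHW}, written with the $\gamma$-dependent norms in which it is proved there (see \cite[Theorem 2.2]{CHW}).

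\begin{Theorem}\label{main}
Let $V_*^2=\dfrac{a^2(a^2+2c^2)}{4(a^2+c^2)}$, and distinguish the following cases.
\begin{enumerate}
\item $V^2>a^2+2c^2$, or else $V^2<a^2$ and $V^2\neq V_*^2$. Set $k=1$.
\item $V^2=V_*^2$ or $V^2=a^2$. Set $k=2$.
\item $V^2=a^2+2c^2$. Set $k=3$.
\item $a^2<V^2<a^2+2c^2$.
\end{enumerate}
In cases {\rm(1)--(3)} there is a constant $C$ such that
\begin{equation}\label{estimate}
\begin{split}
&\gamma\|W\|^2_{L^2(H^0_\gamma)}+\|W^{\nn}|_{x_2=0}\|^2_{H^0_\gamma}+\|\varphi\|^2_{H^1_\gamma}\\
&\qquad\le C\left(\frac1{\gamma^{2k+1}}\|\HL W\|^2_{L^2(H^k_\gamma)}
+\frac1{\gamma^{2k}}\|\B(W^{\nn},\varphi)\|^2_{H^k_\gamma}\right)
\end{split}
\end{equation}
for all $\gamma\ge1$, $W\in H^{k+1}_\gamma(\R^3_+)$ and $\varphi\in H^{k+1}_\gamma(\R^2)$.

In case {\rm(4)} the Lopatinskii condition fails. More precisely, there is $\kappa>0$ such that, for every real $\eta\ne0$, the homogeneous problem has a solution
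\[
(W,\varphi)=e^{\kappa|\eta|t+i\eta x_1}\,(W^0(x_2),1)
\]
with $W^0$ nonzero and exponentially decaying.
\end{Theorem}

\begin{Remark}
The assumption $F^r_{11},F^r_{12}\neq0$ made in \cite{CHW} will not be needed.
\end{Remark}

The proof is carried out at one frequency $(\tau,\eta)$ at a time. The front and the boundary density satisfy two linear equations, whose determinant $\Delta$ is homogeneous of degree five. We show that $|\Delta|\gtrsim\gamma^k\Lambda^{5-k}$. Cramer's rule then bounds the boundary values with a loss of $(\Lambda/\gamma)^k$, and the energy identity bounds $W$ in the interior. Here and below, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $V$, $a$ and $c$.

\section{Normal Mode Analysis}\label{sec_modes}

In this section we reduce the problem to the boundary. Let $W$ and $\varphi$ be as in \eqref{estimate}, and let $f$ and $g$ be the transforms of $\HL W$ and $\B(W^{\nn},\varphi)$. For almost every $(\delta,\eta)$, the function $\widehat W(\delta,\eta,\cdot)$ belongs to $H^1(0,\infty)$, and its value at $0$ is the transform of the trace. We fix such a frequency and omit the hats. A prime denotes $d/dx_2$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

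\subsection{Normal modes}

Set
\[
\sigma_\pm=\tau\pm iV\eta,\qquad D_\pm=\sigma_\pm^2+a^2\eta^2 .
\]
We drop the subscript $\pm$ in statements that hold on each side. The interior equations are
\begin{equation}\label{ode}
\begin{aligned}
\sigma q+ic\eta w+cz'&=f_1,\\
\sigma w+ic\eta q-i\eta\,\ba\cdot\bG&=f_2, &\qquad \sigma\bG-i\eta w\,\ba&=f_4,\\
\sigma z+cq'-i\eta\,\ba\cdot\bH&=f_3, &\qquad \sigma\bH-i\eta z\,\ba&=f_5.
\end{aligned}
\end{equation}
Since $\re\sigma=\gamma>0$, neither $\sigma^2$ nor $\sigma^2+b^2\eta^2$ lies in $(-\infty,0]$. We may thus define $\mu$ by
\begin{equation}\label{mu}
\mu^2=\sigma^2+b^2\eta^2=D+c^2\eta^2,\qquad \re\mu>0.
\end{equation}
Clearly $|\sigma|+|\mu|\lesssim\Lambda$ and $|D|\lesssim\Lambda^2$. We also need two standard properties of this square root.

\begin{Lemma}\label{root}
One has $\re\mu\ge\gamma$ and $|\mu-\sigma|\le b|\eta|$.
\end{Lemma}

\begin{proof}
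By \eqref{mu}, $\mu-\sigma=\theta\,\overline{(\mu+\sigma)}$ with $\theta=b^2\eta^2/|\mu+\sigma|^2\ge0$. Taking real parts gives $\re\mu-\gamma=\theta(\re\mu+\gamma)$, so $\re\mu\ge\gamma$ and $\theta<1$. Hence $|\mu-\sigma|^2=\theta b^2\eta^2\le b^2\eta^2$.
\end{proof}

The next lemma identifies the outgoing mode and bounds its trace by the source.

\begin{Lemma}\label{outgoing}
The function $Y=Dz-\sigma\mu q$ satisfies $|Y(0)|\lesssim\Lambda^2\gamma^{-1/2}\|f\|$.
\end{Lemma}

\begin{proof}
The last two lines of \eqref{ode} give
\[
Dw+ic\eta\sigma q=\sigma f_2+i\eta\,\ba\cdot f_4=:h_1,\qquad
Dz+c\sigma q'=\sigma f_3+i\eta\,\ba\cdot f_5=:h_2.
\]
By the first line and \eqref{mu}, $Df_1-ic\eta h_1=cDz'+\sigma\mu^2q$. Subtracting $\mu h_2$, we obtain
\[
cY'-\mu Y=Df_1-ic\eta h_1-\mu h_2=:h,\qquad \|h\|\lesssim\Lambda^2\|f\|.
\]
Since $Y\in H^1(0,\infty)$ and $\re\mu>0$, it follows that
\[
cY(0)=-\int_0^\infty e^{-\mu x_2/c}\,h(x_2)\,dx_2 .
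\]
Lemma \ref{root} gives $\|e^{-\mu x_2/c}\|^2\le c/(2\gamma)$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The boundary system}

At $x_2=0$ we have
\begin{equation}\label{bc}
\begin{gathered}
q_-=q_+-g_1,\qquad z_+=\sigma_+\varphi+g_2,\qquad z_-=-\sigma_-\varphi+g_3,\\
\bH_+=i\eta\varphi\,\ba+g_4,\qquad \bH_-=-i\eta\varphi\,\ba+g_5 .
\end{gathered}
\end{equation}
Thus $\varphi$, $q_+(0)$ and $g$ determine all of $W^{\nn}(0)$. Substituting the first line of \eqref{bc} into the definition of $Y_\pm$ gives
\begin{equation}\label{system}
\begin{pmatrix}\sigma_+D_+&-\sigma_+\mu_+\\ \sigma_-D_-&\sigma_-\mu_-\end{pmatrix}
\begin{pmatrix}\varphi\\ q_+(0)\end{pmatrix}
=\begin{pmatrix}Y_+(0)-D_+g_2\\ -Y_-(0)+D_-g_3+\sigma_-\mu_-g_1\end{pmatrix}.
\end{equation}
The determinant is $\Delta=\sigma_+\sigma_-(D_+\mu_-+D_-\mu_+)$. Since $D_\pm=\mu_\pm^2-c^2\eta^2$, it factors as
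\begin{equation}\label{Delta}
\Delta=(\tau^2+V^2\eta^2)(\mu_++\mu_-)(\mu_+\mu_--c^2\eta^2).
\end{equation}

\section{Lopatinskii Determinant}\label{sec_det}

In this section we bound $\Delta$ from below for all $\re\tau=\gamma>0$ and $\eta\in\R$. We start from
\begin{equation}\label{squares}
\mu_\pm^2=\tau^2+(b^2-V^2)\eta^2\pm2iV\tau\eta .
\end{equation}
Multiplying these two expressions gives $\mu_+^2\mu_-^2=(\tau^2+(b^2+V^2)\eta^2)^2-4b^2V^2\eta^4$. Therefore
\begin{equation}\label{quartic}
(\mu_+\mu_--c^2\eta^2)(\mu_+\mu_-+c^2\eta^2)=(\tau^2+\lambda_1\eta^2)(\tau^2+\lambda_2\eta^2),
\end{equation}
where
\[
\lambda_1=b^2+V^2-\sqrt{4b^2V^2+c^4},\qquad \lambda_2=b^2+V^2+\sqrt{4b^2V^2+c^4}.
\]
All the thresholds in Theorem \ref{main} come from the following three facts:
\begin{equation}\label{facts}
\begin{gathered}
\lambda_2>\max(\lambda_1,V^2),\\
\lambda_1\lambda_2=(b^2-V^2)^2-c^4=(V^2-a^2)(V^2-a^2-2c^2),\\
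\lambda_1=V^2\iff 4b^2V^2=b^4-c^4\iff V^2=V_*^2 .
\end{gathered}
\end{equation}

Identity \eqref{quartic} takes care of the last factor in \eqref{Delta}. The next lemma treats the middle factor.

\begin{Lemma}\label{sum}
Let $S=\mu_++\mu_-$. Then $|S|\gtrsim|\tau|$. If $V<b$, then $|S|\gtrsim\Lambda$.
\end{Lemma}

\begin{proof}
By \eqref{squares}, $(\mu_+-\mu_-)S=4iV\tau\eta$, so $|\tau||\eta|\lesssim\Lambda|S|$. By Lemma \ref{root}, $|S-2\tau|\le2b|\eta|$, so $\Lambda\lesssim|S|+|\eta|$. Hence
\[
|\tau|\Lambda\lesssim|\tau||S|+|\tau||\eta|\lesssim\Lambda|S|,
\]
which is the first claim. Next, since $\re\mu_\pm>0$,
\[
|S|^2\ge(\re\mu_+)^2+(\re\mu_-)^2\ge\re(\mu_+^2+\mu_-^2)\ge2(b^2-V^2)\eta^2-2|\tau|^2 .
\]
If $V<b$, this gives $|\eta|\lesssim|S|+|\tau|\lesssim|S|$, and the second claim follows.
\end{proof}

It remains to estimate a product of linear factors.

\begin{Lemma}\label{product}
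Let $s_1,\dots,s_n$ be real numbers among which no value occurs more than $k$ times. Then
\[
\prod_{j=1}^n|\tau-is_j\eta|\gtrsim\gamma^k\Lambda^{n-k},
\]
with a constant depending only on the $s_j$.
\end{Lemma}

\begin{proof}
Given $(\tau,\eta)$, let $|\tau-is_m\eta|$ be the smallest factor. If $s_j\ne s_m$, then $\tau$ and $\eta$ are linear combinations of $\tau-is_j\eta$ and $\tau-is_m\eta$, so $|\tau-is_j\eta|\gtrsim\Lambda$. At most $k$ factors remain, and each of them is at least $\gamma$. Since $\gamma\le\Lambda$, the bound follows.
\end{proof}

\begin{Proposition}\label{lower}
In cases {\rm(1)--(3)} of Theorem \ref{main}, one has $|\Delta|\gtrsim\gamma^k\Lambda^{5-k}$.
\end{Proposition}

\begin{proof}
Since $|\mu_+\mu_-+c^2\eta^2|\lesssim\Lambda^2$, identities \eqref{Delta} and \eqref{quartic} yield
\[
|\Delta|\gtrsim\Lambda^{-2}|S||P|,\qquad
P=(\tau^2+V^2\eta^2)(\tau^2+\lambda_1\eta^2)(\tau^2+\lambda_2\eta^2).
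\]
By \eqref{facts}, $\lambda_1\ge0$ in cases (1)--(3). So $\tau P$ is the product of the seven factors $\tau-is\eta$ with
\[
s=0,\quad \pm V,\quad \pm\sqrt{\lambda_1},\quad \pm\sqrt{\lambda_2}.
\]
The repetitions in this list can also be read from \eqref{facts}.
\begin{itemize}
\item In case (1), $\lambda_1\notin\{0,V^2\}$, and the seven numbers are distinct.
\item If $V^2=V_*^2$, then $\lambda_1=V^2$. The values $\pm V$ occur twice and the others once.
\item In case (3), $\lambda_1=0$. The value $0$ occurs three times and the others once.
\end{itemize}
In each of these situations Lemmas \ref{sum} and \ref{product} give
\[
|\Delta|\gtrsim\Lambda^{-2}|\tau P|\gtrsim\gamma^k\Lambda^{5-k}.
\]
The only state left is $V=a$. Here $\lambda_1=0$, and none of the six linear factors of $P$ occurs more than twice. Since $V<b$, the second part of Lemma \ref{sum} applies, and $|\Delta|\gtrsim\Lambda^{-1}|P|\gtrsim\gamma^2\Lambda^3$.
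\end{proof}

\begin{Remark}
Some of the seven factors do not correspond to roots of $\Delta$; the actual roots are listed in \cite[Lemma 5.1]{CHW}. This does no harm, because the loss in Lemma \ref{product} depends only on the largest multiplicity.
\end{Remark}

\section{Energy Estimates and Instability}\label{sec_energy}

We now combine the boundary system \eqref{system} with Proposition \ref{lower}.

\begin{proof}[Proof of Theorem \ref{main}, cases {\rm(1)--(3)}]
Fix a frequency as in Section \ref{sec_modes} and let $N=\gamma^{-1/2}\|f\|+|g|$. By Lemma \ref{outgoing}, the right side of \eqref{system} is $O(\Lambda^2N)$. The two columns of the matrix are $O(\Lambda^3)$ and $O(\Lambda^2)$. Cramer's rule and Proposition \ref{lower} give
\[
\Lambda|\varphi|+|q_+(0)|\lesssim\frac{\Lambda^5}{|\Delta|}\,N\lesssim\Bigl(\frac\Lambda\gamma\Bigr)^kN .
\]
By \eqref{bc}, the same bound holds for $|W^{\nn}(0)|$.

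On each side, multiply the equations for $f_1,\dots,f_5$ in \eqref{ode} by the complex conjugates of $q,w,z,\bG,\bH$. Add them, take the real part, and integrate in $x_2$. The terms containing $i\eta$ cancel, which leaves
\[
\gamma\|W_\pm\|^2=c\re\bigl(q_\pm(0)\overline{z_\pm(0)}\bigr)
+\re\int_0^\infty f_\pm\cdot\overline{W_\pm}\,dx_2 .
\]
Young's inequality gives $\gamma\|W\|^2\lesssim|W^{\nn}(0)|^2+\gamma^{-1}\|f\|^2$. Altogether,
\[
\gamma\|W\|^2+|W^{\nn}(0)|^2+\Lambda^2|\varphi|^2
\lesssim\frac{\Lambda^{2k}}{\gamma^{2k}}\Bigl(\frac1\gamma\|f\|^2+|g|^2\Bigr).
\]
Integrating over $(\delta,\eta)\in\R^2$, we obtain \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case {\rm(4)}]
Now $\lambda_1<0$ by \eqref{facts}. Let $\kappa=\sqrt{-\lambda_1}$, $\eta\neq0$ and $\tau=\kappa|\eta|$. Since $\tau$ is real, $\mu_-=\overline{\mu_+}$, and so $\mu_+\mu_-+c^2\eta^2>0$. The right side of \eqref{quartic} vanishes, and therefore $\mu_+\mu_-=c^2\eta^2$. Thus $\Delta=0$ at a point with $\re\tau>0$.

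To exhibit the growing solution, take $\varphi=1$ and
\[
W^0_\pm(x_2)=\pm\frac{e^{-\mu_\pm x_2/c}}{\mu_\pm}
\bigl(D_\pm,\ -ic\eta\sigma_\pm,\ \sigma_\pm\mu_\pm,\ c\eta^2\ba,\ i\eta\mu_\pm\ba\bigr).
\]
This solves \eqref{ode} with $f=0$. Indeed, the first equation reduces to $\mu^2=D+c^2\eta^2$, those for $f_2$ and $f_3$ reduce to $D=\sigma^2+a^2\eta^2$, and the other two hold identically. At $x_2=0$ we have $z_\pm=\pm\sigma_\pm\ne0$, $\bH_\pm=\pm i\eta\,\ba$, and
\[
q_\pm=\pm\frac{\mu_\pm^2-\mu_+\mu_-}{\mu_\pm}=\mu_+-\mu_- .
\]
Hence all the conditions \eqref{bc} hold with $g=0$.
\end{proof}

\begin{Remark}
The eigenvalues $\omega^r$ and $\omega^l$ of \cite{CHW} are $-\mu_+/c$ and $-\mu_-/c$. The Lopatinskii determinant as normalized there has the factor $\omega^r\omega^l-\eta^2$, so it too vanishes at the frequencies just found.
\end{Remark}

\section{Application to Euler Flows}\label{sec_euler}

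The proof allows $\ba=0$. If we also take $\bG_\pm=\bH_\pm=0$, the last two entries of $(\HL W)_\pm$ and of $\B(W^{\nn},\varphi)$ vanish, and what remains is the linearized vortex sheet problem for the isentropic Euler equations. Theorem \ref{main} then gives \eqref{estimate} with $k=1$ for $V>\sqrt2\,c$ and with $k=3$ for $V=\sqrt2\,c$, and it gives instability for $0<V<\sqrt2\,c$. The same argument therefore covers the constant coefficient problems of \cite{CS04} and \cite{CS04b}.

\end{document}
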